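# Torsion in degree $d$ of a flag complex needs exactly $2d+9$ vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tau(d)$ be the least number of vertices of a flag complex whose $d$-th integral homology has torsion. Javadekar recently proved that $\tau(d)\ge d+10$. We prove that $\tau(d)=2d+9$ for all $d\ge1$, and we classify the extremal complexes. For each $d\geq2$ there are exactly six: the iterated suspensions of Katzman's four complexes on 11 vertices and of two new complexes on 13 vertices. As an application, we determine exactly which graded Betti numbers of edge ideals can depend on the field.

## 1. Introduction

Every flag complex is the independence complex $\operatorname{Ind}(G)$ of a finite simple graph $G$. For $d\ge1$, let $\tau(d)$ be the least number of vertices of a flag complex $X$ such that $\widetilde H_d(X;\mathbb Z)$ has torsion.

### Previous results

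The case $d=1$ was settled with computer assistance.

**Theorem A** (Katzman [11]; Adamaszek [1, Theorem 1 and the concluding section]). *A flag complex on at most 10 vertices has torsion-free $H_1$. Up to isomorphism, exactly four flag complexes on 11 vertices have torsion in $H_1$, and each is homotopy equivalent to $\mathbb{RP}^2$.*

Write these four complexes as $\operatorname{Ind}(F_1),\dots,\operatorname{Ind}(F_4)$. Adding a disjoint edge $K_2$ to a graph suspends its independence complex, so $\tau(d)\le 2d+9$. The best general lower bound known to us is Javadekar's $\tau(d)\ge d+10$ [10]. It implies that the seventh Betti number of an edge ideal is independent of the field. These two bounds agree only for $d=1$.

Two other recent results are relevant. Basak, Ghosh and Gupta [4] showed that, for $m\ge3$, a flag normal $m$-pseudomanifold with at most $2m+7$ vertices triangulates a sphere or an iterated suspension of $\mathbb{RP}^2$. Espinoza et al. [8, Theorem 3.1 and Proposition 3.2] showed that odd torsion in $H_1$ of a flag complex needs at least 13 vertices, and gave an example on 13 vertices with $H_1=\mathbb Z/3$.

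### New results

Define a graph $\Gamma_0$ on the following 13 vertices:

- the four *points* $1,2,3,4$;
- the six *pairs* $12,13,14,23,24,34$;
- the three *partitions* $12|34,\ 13|24,\ 14|23$.

Join each pair to its two points and to the partition containing it, and join the three partitions to one another. This gives 21 edges. Let $\Gamma_1$ be $\Gamma_0$ with one more edge, joining the pairs $12$ and $34$.

**Theorem 1.** *Let $d\ge1$, and let $G$ be a graph with at most $2d+9$ vertices. Then $\widetilde H_d(\operatorname{Ind}(G);\mathbb Z)$ has torsion if and only if $G$ is isomorphic to*
$$F_i\sqcup(d-1)K_2\quad(1\le i\le4)\qquad\text{or}\qquad \Gamma_j\sqcup(d-2)K_2\quad(j\in\{0,1\},\ d\ge2).$$
*In each case the homology group is $\mathbb Z/2$. In particular,*
$$\tau(d)=2d+9\qquad\text{for every }d\ge1.$$

Let $\beta^{\Bbbk}_{i,j}(G)$ and $\beta^{\Bbbk}_i(G)$ be the graded and total Betti numbers of $\Bbbk[x_v:v\in V(G)]/I(G)$, where $\Bbbk$ is a field and $I(G)$ is the edge ideal.

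**Corollary 2.**

(a) *There is a graph $G$ for which $\beta^{\Bbbk}_{i,i+r}(G)$ depends on $\Bbbk$ if and only if either $r=2$ and $i\ge9$, or $r\ge3$ and $i\ge r+5$.*

(b) *For every $G$, the difference $\beta_8^{\mathbb F_2}(G)-\beta_8^{\mathbb Q}(G)$ is the number of vertex sets that induce one of $F_1,\dots,F_4$.*

(c) *For every $G$ and every $i\le9$, the number $\beta_i^{\Bbbk}(G)$ is the same for all fields of characteristic other than 2. This fails for $i=10$.*

### Method

As in [1, 10], we use the exact sequence of a vertex. In a smallest example, the homology of a vertex link maps into a free group, and its image is not a direct summand. The main new step is an exchange argument. We may alter the neighbourhood of the vertex as long as this image stays the same, and we minimize the number of edges over such alterations. This rules out all small links except one family, which leads to $\Gamma_0$.

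Theorem A is the only computer-assisted input to Theorem 1.

## 2. Preliminaries

We write $|G|$ for the number of vertices of $G$. We identify a vertex set with the subgraph it induces, and write $X+w$ for $X\cup\{w\}$. The open and closed neighbourhoods of $v$ are $N(v)$ and $N[v]$. Put
$$G_v=G-N[v],\qquad h_k(G)=\widetilde H_{k-1}(\operatorname{Ind}(G);\mathbb Z).$$
Thus $h_*(G)$ is the homology of a chain complex $\mathcal C(G)$ whose basis in degree $k$ consists of the independent $k$-sets. We have $h_0(G)\ne0$ exactly when $G$ has no vertices. Call $G$ *acyclic* if all the groups $h_k(G)$ vanish.

The link of $v$ in $\operatorname{Ind}(G)$ is $\operatorname{Ind}(G_v)$. Hence there is an exact sequence
$$h_k(G_v)\to h_k(G-v)\to h_k(G)\to h_{k-1}(G_v),\tag{1}$$
whose first two maps are induced by inclusion. In particular,
$$h_{k-1}(G_v)=0\quad\Longrightarrow\quad h_k(G-v)\to h_k(G)\text{ is onto.}\tag{2}$$

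We have $\mathcal C(G\sqcup G')=\mathcal C(G)\otimes\mathcal C(G')$. Hence $h_k(K_2\sqcup G)\cong h_{k-1}(G)$, and a graph with an acyclic component, such as an isolated vertex, is acyclic. By Kozlov [12], the homology $h_*(C_m)$ of the $m$-cycle is free and concentrated in degree $\lfloor (m+1)/3\rfloor$. We have $h_1(C_3)=\mathbb Z^2$ and $h_2(C_5)=\mathbb Z$.

The following facts are known; see [3, 7] and [13, Theorem 6.4]. We include the short proofs.

**Lemma 3.**

(a) *If $x$ has a unique neighbour $y$, then the inclusion $\{x,y\}\sqcup G_y\subseteq G$ induces isomorphisms in homology. Thus $h_k(G)\cong h_{k-1}(G_y)$.*

(b) *If $G$ has a vertex of degree two, then $h_k(G)$ is a direct sum of groups $h_{k-1}(G')$ with $|G'|\le|G|-3$.*

(c) *If $G$ has $s$ vertices with pairwise disjoint closed neighbourhoods, then $h_j(G)=0$ for $j<s$.*

*Proof.* (a) Delete the neighbours $w\ne x$ of $y$ one at a time. At each step $x$ is isolated in $G_w$, so (1) gives an isomorphism.

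(b) Let $N(x)=\{a,b\}$, $A=N(a)\cap G_x$ and $B=N(b)\cap G_x$. The graph $G-a-b$ is acyclic, so $h_*(G)$ is the homology of $\mathcal C(G)/\mathcal C(G-a-b)$. If $a$ and $b$ are adjacent, this gives
$$h_k(G)\cong h_{k-1}(G_x-A)\oplus h_{k-1}(G_x-B).$$
Otherwise the quotient is, up to signs and a shift by one, the mapping cone of the injective Mayer–Vietoris map
$$\mathcal C(G_x-A-B)\to\mathcal C(G_x-A)\oplus\mathcal C(G_x-B).$$
Its cokernel is the augmented chain complex of $\operatorname{Ind}(G_x-A)\cup\operatorname{Ind}(G_x-B)$. This union is $\operatorname{Ind}(G')$, where $G'$ is obtained from $G_x$ by deleting $A\cap B$ and joining all of $A\setminus B$ to all of $B\setminus A$. So $h_k(G)\cong h_{k-1}(G')$.

(c) Use induction on $|G|$. If there are no other vertices, then $G$ is edgeless and the claim is clear. Otherwise let $w$ be another vertex. Then $G-w$ contains all $s$ given vertices and $G_w$ contains at least $s-1$ of them. Apply (1). ∎

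We will also use two facts about a set $A$ of vertices of the pentagon $C_5$.

- **(P1)** If $A$ is nonempty and independent, then $C_5-A$ is acyclic, since it is a path on four vertices or has an isolated vertex. Consequently, $h_1(C_5-A)\ne0$ implies that $A$ contains an edge.
- **(P2)** If $A$ contains an edge, it is disjoint from at most one of the five independent pairs. Hence any four such sets are all met by a single independent pair.

## 3. Graphs with $h_k\neq0$ and at most $2k+2$ vertices

Adapting the terminology of [5], call $L$ *$k$-prime* if $h_k(L)\ne0$ and $h_k$ vanishes on every proper induced subgraph. In a $k$-prime graph, $h_{k-1}(L_w)\neq0$ for every vertex $w$, by (2). There are no isolated vertices, and by Lemma 3(a) every vertex of degree one lies in a $K_2$ component.

The first assertion of the next lemma is due to Terai and Hibi [14].

**Lemma 4.** *Suppose $h_k(L)\ne0$. Then $|L|\ge2k$, with equality only if $L\cong kK_2$. If $|L|=2k+1$, then $L$ contains an induced $kK_2$ or $L\cong C_5\sqcup(k-2)K_2$.*

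*Proof.* Use induction on $k$, the case $k=0$ being trivial. By passing to an induced subgraph, we may assume that $L$ is $k$-prime. Induction applied to $L_w$ gives
$$1\le\deg w\le|L|-2k+1,$$
with equality on the right only if $L_w\cong(k-1)K_2$. This proves the first assertion.

If $|L|=2k+1$, every component is $K_2$ or a cycle, and some component is a cycle. For $w$ on that cycle, $L_w\cong(k-1)K_2$. So $L$ is $C_3\sqcup(k-1)K_2$ or $C_5\sqcup(k-2)K_2$. The former contains an induced $kK_2$. ∎

In $\mathbb Z/8$, call the sets $\{i,i+1\}$ *sides* and the sets $\{i,i+4\}$ *diagonals*. An *octagon* is a graph on $\mathbb Z/8$ whose edges are all eight sides, at most one of the two even diagonals, and at most one of the two odd diagonals. Octagons are triangle-free.

**Lemma 5.** *Let $L$ be a graph on $\mathbb Z/8$ in which all sides are edges. Then $h_3$ vanishes on every proper induced subgraph of $L$. If $h_3(L)\ne0$, then $L$ is an octagon.*

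*Proof.* Deleting one vertex leaves a connected graph, and deleting two leaves at most two components. So $L$ has no induced $C_5\sqcup K_2$ or $3K_2$, and Lemma 4 gives the first claim.

If $h_3(L)\ne0$, then $L$ is 3-prime. Suppose a vertex, say $0$, has degree at least three. Then $L_0$ is a proper subset of $\{2,3,4,5,6\}$ with $h_2(L_0)\ne0$, so $L_0\cong2K_2$. This forces $L_0=\{2,3,5,6\}$, with $2$ and $6$ nonadjacent. ∎

**Lemma 6.** *Let $k\ge3$. Suppose $|L|\le2k+2$, $h_k(L)\ne0$, and $L$ has no $K_2$ component. Then $L$ has an induced subgraph $Q$ such that $h_k(Q)\to h_k(L)$ is onto and one of the following holds:*

(i) *$Q\cong kK_2$;*

(ii) *$Q\cong C_3\sqcup(k-1)K_2$ or $Q\cong C_5\sqcup(k-2)K_2$;*

(iii) *$Q=L\cong C_3\sqcup C_5$ and $k=3$, or $Q=L\cong C_5\sqcup C_5$ and $k=4$;*

(iv) *$Q=L$ is isomorphic to an octagon and $k=3$.*

*Proof.* First suppose that $L$ contains an induced subgraph $Q=C\sqcup M$ as in (ii), where $C$ is the cycle and $M$ is the matching. By (2), we are done unless $L=Q+w$ and $h_{k-1}(L_w)\ne0$. In that case $w$ has a neighbour in every edge of $M$, and $L_w$ has no isolated vertex. Hence $L_w\subseteq C$. Since $k-1\ge2$, this forces $L_w=C\cong C_5$ and $k=3$. So $L\cong C_3\sqcup C_5$.

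Next suppose that $L$ has no such subgraph but contains an induced $M\cong kK_2$. For each $w\in L-M$ we have $h_{k-1}(M-N(w))=0$, since otherwise $M-N(w)\cong(k-1)K_2$ and $M+w$ is as in (ii). So $h_k(M)\to h_k(M+w)$ is onto. This gives (i) if $|L|\le2k+1$.

If instead $L=M+w+w'$, then $M-N(w)-N(w')$ is edgeless, because $L$ has no $K_2$ component. Its group $h_{k-2}$ therefore vanishes. The graph $L_w$ is $M-N(w)$, possibly with $w'$ added, so (1) gives $h_{k-1}(L_w)=0$. Both maps $h_k(M)\to h_k(M+w')\to h_k(L)$ are then onto, and (i) holds.

In the remaining case, Lemma 4 shows that $L$ is $k$-prime with $2k+2$ vertices. All degrees are then 2 or 3, and $L_w\cong(k-1)K_2$ whenever $\deg w=3$.

If all degrees are 2, then $L$ is a disjoint union of cycles $C_m$, and the numbers $m-2\lfloor(m+1)/3\rfloor$ sum to 2. This number is 1 for $m=3,5$, is 2 for $m=4,6,8$, and is larger otherwise. Since $|L|\ge8$, the graph $L$ is $C_3\sqcup C_5$, $C_5\sqcup C_5$ or $C_8$.

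Finally, suppose $N(w)=\{a,b,c\}$, and put $M=L_w\cong(k-1)K_2$. Each of the $2k-2\ge4$ vertices of $M$ has a neighbour in $\{a,b,c\}$. We may therefore assume that $a$ has two neighbours in $M$. Then $\deg a=3$, so
$$L_a=\{b,c\}\cup(M-N(a))\cong(k-1)K_2.$$
In this matching, each of the $2k-4$ vertices of $M-N(a)$ is matched to $b$ or $c$. Hence $k=3$, and the two vertices $y,y'$ of $M-N(a)$ are nonadjacent. Say $by$ and $cy'$ are edges, and let $xy$ and $x'y'$ be the edges of $M$. Then $w,b,y,x,a,x',y',c$ is a Hamiltonian cycle, and Lemma 5 gives (iv). ∎

**Lemma 7.** *Let $L$ be an octagon, and put $\sigma_i=\{i-3,i,i+3\}$ for $i\in\mathbb Z/8$.*

(a) *Each $\sigma_i$ is a maximal independent set. We have $h_3(L)\cong\mathbb Z$, and a generator has coefficient $\pm1$ on every $\sigma_i$.*

(b) *Let $A\subseteq L$ be nonempty with $h_2(L-A)\ne0$. Then $A$ is disjoint from at most two of the $\sigma_i$. If it is disjoint from two, then $A$ is a side or a diagonal (not necessarily an edge of $L$).*

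*Proof.* Arrange the vertices in the cyclic order $0,3,6,1,4,7,2,5$. The independent sets containing both parities are exactly the consecutive pairs and triples in this order. The triples are the $\sigma_i$. They form an annulus whose boundary circles lie in the subcomplexes $E$ and $O$ induced by the even and the odd vertices. Both $E$ and $O$ are cones, which gives (a).

For (b), put $X=\operatorname{Ind}(L-A)$ and $Y=X\cap(E\sqcup O)$. Each of $X\cap E$ and $X\cap O$ is a cone, two points, or empty. So $H_1(Y)=0$, and $H_1(X)$ is the kernel of $H_1(X,Y)\to H_0(Y)$.

Deleting $A$ cuts the cyclic order into arcs. The group $H_1(X,Y)$ is free, with one generator for each arc of at least two vertices, represented by any consecutive pair in that arc. Each generator has nonzero image in $H_0(Y)$. Since $H_1(X)\neq0$, there are at least two such arcs, and in particular $|A|\ge2$.

An arc of $\ell\ge2$ vertices contains $\ell-2$ consecutive triples. So at most $8-|A|-4\le2$ of the $\sigma_i$ avoid $A$. If two do, then $A$ consists of two vertices at distance 3 or 4 in the cyclic order. Such a set is a side or a diagonal. ∎

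## 4. The two new examples

**Proposition 8.** $h_3(\Gamma_0)\cong h_3(\Gamma_1)\cong\mathbb Z/2$.

*Proof.* We use a chain-level form of Csorba's description of subdivided graphs [6]. For a graph $K$ on $\{1,2,3,4\}$, let $K'\subseteq\Gamma_0$ consist of the four points and the pairs that are edges of $K$. An independent set of $K'$ is a set $P$ of points together with any set of edges of $K$ disjoint from $P$.

The independent sets for which $P$ is not a vertex cover of $K$ span a subcomplex of $\mathcal C(K')$. This subcomplex has zero homology: after filtering by $|P|$, its pieces are augmented chain complexes of nonempty simplices. So the quotient $D(K)$, whose basis consists of the vertex covers of $K$, computes $h_*(K')$. Inclusion induces a map $D(K)\to D(K_4)$, which is the identity in degrees 3 and 4.

Orient the triples $e_i=\{1,2,3,4\}\setminus\{i\}$ so that $\partial\{1,2,3,4\}=e_1+e_2+e_3+e_4$. Since $K_4$ has no vertex cover of size two,
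$$h_3(K_4')=\mathbb Z^4/\langle e_1+e_2+e_3+e_4\rangle.$$

For $t=12|34$ we have $(\Gamma_0)_t=K'$, where $K$ is $K_4$ without the edges $12$ and $34$. The vertex covers of $K$ of size at most two are $\{1,2\}$ and $\{3,4\}$. In $D(K)$,
$$\partial e_1=-\partial e_2=\pm\{3,4\},\qquad \partial e_3=-\partial e_4=\pm\{1,2\}.$$
So $h_2((\Gamma_0)_t)=0$, and $h_3((\Gamma_0)_t)$ is generated by the classes of $e_1+e_2$ and $e_3+e_4$. The other two partitions are symmetric.

Add the three mutually adjacent partitions to $K_4'$ one at a time. By (1),
$$h_3(\Gamma_0)=\mathbb Z^4/\langle e_i+e_j:i\ne j\rangle\cong\mathbb Z/2.$$

The quotient $\mathcal C(\Gamma_0)/\mathcal C(\Gamma_1)$ is a shift of $\mathcal C(Z)$, where $Z=\Gamma_0-N[12]-N[34]$. The graph $Z$ consists of two adjacent partitions, each with two pendant pairs. It is acyclic by Lemma 3(a). Hence $h_*(\Gamma_1)\cong h_*(\Gamma_0)$. ∎

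## 5. Proof of Theorem 1

By Theorem A and Proposition 8, the listed graphs have $\widetilde H_d=\mathbb Z/2$. For the converse, put $k=d+1$. We show by induction on $n$, for all $k\ge2$ at once, that a graph on $n\le2k+7$ vertices with torsion in $h_k$ is on the list.

For $k=2$ this is Theorem A. For $k\ge3$, a $K_2$ component can be removed and the induction hypothesis applied. So fix $k\ge3$ and $n\le2k+7$. Let $\mathcal T$ be the set of graphs on a fixed $n$-element set that have torsion in $h_k$ and no $K_2$ component. Assume that $\mathcal T$ is nonempty. We must show that $k=3$ and that every member of $\mathcal T$ is isomorphic to $\Gamma_0$ or $\Gamma_1$.

The induction hypothesis gives:
$$h_j(G')\text{ is torsion-free whenever }|G'|<n\text{ and }|G'|\le2j+6.\tag{3}$$
In particular, $h_{k-1}(G')$ is torsion-free when $|G'|\le n-3$. By Lemma 3(a) and (b), **every member of $\mathcal T$ has minimum degree at least three.**

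### 5.1. The exchange argument

Call two members of $\mathcal T$ *equivalent* if they are connected by a sequence of members of $\mathcal T$ in which consecutive graphs differ in one edge. Call a member *reduced* if it has the fewest edges in its equivalence class.

Let $G\in\mathcal T$ and let $v$ be any vertex. Put $H=G-v$ and $L=G_v$. For $X\subseteq H$, let $J(X)$ be the image of $h_k(X)\to h_k(H)$. By (3), both $h_k(H)$ and $h_{k-1}(L)$ are torsion-free. Sequence (1) therefore gives:
$$h_k(H)/J(L)\text{ has torsion, so }J(L)\text{ is not a direct summand of }h_k(H).\tag{4}$$
In particular, $J(L)\neq0$.

Suppose $L'\subseteq H$ is obtained from $L$ by adding or deleting one vertex, and $J(L')=J(L)$. Let $G'$ be the graph with $G'-v=H$ and $G'_v=L'$. It differs from $G$ in one edge, so it has minimum degree at least two and no $K_2$ component. By (1), $h_k(H)/J(L')$ embeds in $h_k(G')$. Thus $G'\in\mathcal T$, and $G'$ is equivalent to $G$. We call this passage an *exchange*.

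**Lemma 9.** *Let $G$ be reduced, and let $v,H,L$ be as above.*

(a) *For every $a\in N(v)$, we have $h_{k-1}(L-N(a))\ne0$.*

(b) *$L$ has no $K_2$ component.*

(c) *Suppose $Q\subseteq L$ and $Q\subseteq L'\subseteq H$, and both $h_k(Q)\to h_k(L)$ and $h_k(Q)\to h_k(L')$ are onto. Then $|L'|\le|L|$. If equality holds, then $L'$ has no $K_2$ component.*

*Proof.* (a) Otherwise $J(L+a)=J(L)$ by (2), and an exchange deletes the edge $va$.

(b) Suppose the edge $xy$ is a component of $L$. If some $a\in N(v)$ were adjacent to exactly one of $x$ and $y$, then $L-N(a)$ would have an isolated vertex, contrary to (a). So $N[x]=N[y]$ in $G$. Then $y$ is isolated in $G_x+y\subseteq G-x$, so $h_k(G_x)\to h_k(G-x)$ is zero. This contradicts (4) at the vertex $x$.

(c) The map $J$ preserves inclusions. It therefore takes the value $J(Q)$ on every set between $Q$ and $L$, and on every set between $Q$ and $L'$. Successive exchanges produce an equivalent graph $G'$ with $G'_v=L'$. Its number of edges is $|E(G)|+|L|-|L'|$, so $|L'|\le|L|$. If equality holds, then $G'$ is reduced and (b) applies to it. ∎

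### 5.2. Constraints at a vertex with a small link

Let $G$ be reduced. Some vertex $v$ has $|G_v|\le2k+2$. Indeed, if $n\le2k+6$, every vertex does. If $n=2k+7$, then $n$ is odd, so $G$ is not cubic and has a vertex of degree at least four.

Fix any such $v$. By (4) and Lemma 9(b), Lemma 6 applies to $L=G_v$. Let $Q$ be the subgraph it provides, so that $J(Q)=J(L)$. Put
$$R=H-Q,\qquad A_r=N(r)\cap Q\quad(r\in R).$$
Each $A_r$ is nonempty, since otherwise $Q+r$ is acyclic and $J(Q)=0$.

Call $S\subseteq R$ *silent* if $h_k(Q)\to h_k(Q\cup S)$ is onto. If $x$ lies in a $K_2$ component of $Q$, write $\bar x$ for its partner, and put
$$R_x=\{r\in R:x\in A_r,\ \bar x\notin A_r\}.$$
Say that a set $\sigma\subseteq Q$ *hits* $r\in R$ if it meets $A_r$.

**Lemma 10.**

(a) *If $S$ is silent, then $|Q|+|S|\le2k+2$. If equality holds, then $\bigcup_{r\in S}A_r$ meets every $K_2$ component of $Q$.*

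(b) *Every subset $S$ of $R_x$ is silent. More generally, $S_0\cup S$ is silent whenever $S_0$ is silent and has no neighbour in $\{x,\bar x\}$.*

(c) *None of the following can occur:*

- *$Q$ is a disjoint union of copies of $K_2$ and $C_5$, and an independent $k$-set of $Q$ hits all of $R$;*
- *$Q=C_3\sqcup Q'$, and an independent $(k-1)$-set of $Q'$ hits every $r\in R$ with $A_r\not\supseteq C_3$;*
- *$Q$ is an octagon, and some $\sigma_i$ hits all of $R$.*

*Proof.* (a) Apply Lemma 9(c) with $L'=Q\cup S$.

(b) In $Q\cup S_0\cup S$, the unique neighbour of $\bar x$ is $x$, and the other neighbours of $x$ form the set $S$. By Lemma 3(a), the inclusion of $Q\cup S_0$ induces isomorphisms in homology.

(c) If a $k$-set $\sigma$ is a maximal independent set of $H$, its coefficient vanishes on boundaries. This coefficient therefore defines a homomorphism $h_k(H)\to\mathbb Z$.

In the first and third situations, the given set is maximal in $H$, and the composite $h_k(Q)\to h_k(H)\to\mathbb Z$ is an isomorphism. In the first situation this holds because $\operatorname{Ind}(Q)$ is a triangulated $(k-1)$-sphere. In the third it holds by Lemma 7(a).

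In the second situation, $\operatorname{Ind}(Q')$ is a triangulated $(k-2)$-sphere. Extend the given set by each of two vertices of $C_3$ in turn. This gives two maximal independent sets of $H$, and the resulting composite $h_k(Q)\to h_k(H)\to\mathbb Z^2$ is an isomorphism.

In every case $J(Q)$ is a direct summand of $h_k(H)$, contrary to (4). ∎

### 5.3. Cases (i)–(iii) of Lemma 6 are impossible

A *transversal* of a matching is a set consisting of one vertex from each edge.

**Case (i): $Q\cong kK_2$.** By Lemma 10(c), no transversal hits all of $R$. Choose a minimal $R'\subseteq R$ such that no transversal hits all of $R'$. One can view $R'$ as a minimally unsatisfiable formula; the use of Hall's theorem below is standard in that setting [2].

By minimality, for $r\in R'$ the set $A_r$ contains no edge, and it contains no $A_s$ with $s\in R'\setminus\{r\}$. In particular, $r$ lies in some $R_x$, so $\{r\}$ is silent.

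*The sets $A_r$, $r\in R'$, are pairwise disjoint.* Suppose $x\in A_r\cap A_s$ with $r\ne s$. Every other $t\in R'$ has $\bar x\in A_t$. Otherwise $\{r,s,t\}$ would be silent by Lemma 10(b), contrary to Lemma 10(a). Also, $\{r,s\}$ is silent, so $A_r\cup A_s$ meets all $k$ edges. The sets $A_r-x$ and $A_s-x$ are nonempty, and together they meet the other $k-1\ge2$ edges. We can therefore choose $y\in A_r-x$ and $z\in A_s-x$ on different edges. A transversal containing $\bar x,y,z$ hits all of $R'$, a contradiction.

*At most one of these sets is a singleton.* Suppose $A_r=\{x\}$ and $A_s=\{y\}$ with $r\neq s$. If $y\ne\bar x$, then $\{r,s\}$ is silent by Lemma 10(b). If $y=\bar x$, then $(Q+r+s)_s$ either has $x$ as an isolated vertex or is isomorphic to $kK_2$. Its group $h_{k-1}$ vanishes, so $\{r,s\}$ is silent by (2). In both cases Lemma 10(a) says that $\{x,y\}$ meets all $k\ge3$ edges, which is impossible.

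It follows that any $j$ of these sets contain at least $2j-1$ vertices in total, and so meet at least $j$ edges. By Hall's theorem, the sets have representatives on distinct edges. These extend to a transversal hitting all of $R'$, a contradiction.

**Case (ii): $Q=C\sqcup M$, where $C$ is $C_3$ or $C_5$ and $M$ is a nonempty matching.** Here $|Q|=2k+1$ and $|R|\le5$. By Lemma 10(a), a silent set has at most one element, and that element has a neighbour in every edge of $M$. Fix an edge $x\bar x$ of $M$. The vertices $r\in R$ are of three types.

1. *$A_r$ contains an edge of $M$.* Every transversal of $M$ hits $r$.
2. *$A_r$ meets $M$ but contains no edge of $M$.* Then $\{r\}$ is silent by Lemma 10(b), so $A_r$ meets every edge of $M$. In particular, $r\in R_x\cup R_{\bar x}$. The sets $R_x$ and $R_{\bar x}$ are silent, so each has at most one element.
3. *$A_r\subseteq C$.* Then $\{r\}$ is not silent, so $h_{k-1}(Q-A_r)\ne0$ by (2). If $C=C_3$, this says $h_0(C-A_r)\ne0$, so $A_r=C$. If $C=C_5$, it says $h_1(C-A_r)\ne0$, so $A_r$ contains an edge by (P1).

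At most four vertices are of type 3, because $x$ has a neighbour in $R$.

Suppose some transversal of $M$ hits all vertices of type 2. If $C=C_3$, this contradicts Lemma 10(c). If $C=C_5$, then by (P2) we can add an independent pair of $C$ that hits all vertices of type 3, with the same contradiction.

So there is no such transversal. Then $M$ is the single edge $x\bar x$, whence $k=3$ and $C=C_5$, and there are vertices $u\in R_x$ and $w\in R_{\bar x}$. The set $\{u\}$ is silent and $\{u,w\}$ is not. By (2), $h_2((Q+u+w)_w)\ne0$. The vertex $x$ cannot be isolated in this graph, so it has the unique neighbour $u$. Lemma 3(a) gives
$$h_1(C-A_u-A_w)\ne0.$$
By (P1), $A_u\cup A_w$ contains an edge of $C$. At most three vertices are now of type 3. By (P2), some independent pair of $C$ hits all of them and at least one of $u,w$. Adding $x$ or $\bar x$ gives an independent triple that hits all of $R$, contrary to Lemma 10(c).

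**Case (iii): $Q=L$ is $C_3\sqcup C_5$ or $C_5\sqcup C_5$.** Here $R=N(v)$ and $|R|\le4$. By Lemma 9(a), $h_{k-1}(L-A_r)\ne0$ for every $r\in R$.

If $A_r$ contains no edge of a pentagon, then by (P1) it meets no pentagon. In that case $L=C_3\sqcup C_5$ and $h_0(C_3-A_r)\ne0$, so $A_r=C_3$. By (P2), in each pentagon we can choose an independent pair meeting all the sets $A_r$ that contain an edge of that pentagon. The union of the chosen pairs contradicts Lemma 10(c).

### 5.4. The octagon case

We now know that $k=3$ and that $Q=L$ is an octagon. Again $R=N(v)$ and $|R|\le4$.

By Lemma 10(c), each of the eight sets $\sigma_i$ is disjoint from some $A_r$. By Lemmas 9(a) and 7(b), each $A_r$ is disjoint from at most two of them. Therefore $|R|=4$ and $n=13$. Moreover, each $A_r$ is a side or a diagonal, and each $\sigma_i$ meets exactly three of the four sets $A_r$.

Let $m_i$ be the number of $r\in R$ with $i\in A_r$. No $\sigma_i$ contains a side or a diagonal, so
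$$m_{i-3}+m_i+m_{i+3}=3\qquad(i\in\mathbb Z/8).$$
Comparing the equations for $i$ and $i+3$ gives $m_{i-3}=m_{i+6}=m_{i-2}$. Hence every $m_i$ equals 1.

Since $v$ was any vertex with $|G_v|\le2k+2$, we have proved the following.

> **(★)** We have $k=3$ and $n=13$. If $v$ has degree at least four in a reduced graph $G$, then $\deg v=4$ and $G_v$ is an octagon. The four sets $N(r)\cap G_v$, $r\in N(v)$, partition $G_v$, and each is a side or a diagonal.

If $N(v)$ were independent, its four vertices would have pairwise disjoint closed neighbourhoods in $H$. Lemma 3(c) would give $h_3(H)=0$, contrary to (4). So write $N(v)=\{a,b,c,c'\}$ with $a$ adjacent to $b$. Then (★) also applies to $a$, and
$$N(a)=\{v,b\}\cup A_a,\qquad G_a=\{c,c'\}\cup A_b\cup A_c\cup A_{c'}.$$

Since $G_a$ is triangle-free, $A_c$ and $A_{c'}$ are not edges. They are therefore diagonals of $L$. Each vertex of $A_b$ has exactly one neighbour in $N(a)$, namely $b$, so there are no edges between $A_a$ and $A_b$.

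After a rotation, assume $0\in A_a$. By (★) at $a$, the vertex $0$ has two neighbours in $G_a$. It is adjacent to neither $c$ nor $c'$, so both neighbours lie in $A_c\cup A_{c'}$. This union of diagonals omits $0$, and hence omits $4$. The two neighbours are therefore $1$ and $7$. Up to interchanging $c$ and $c'$,
$$A_c=\{1,5\},\qquad A_{c'}=\{3,7\},\qquad A_a=\{0,4\},\qquad A_b=\{2,6\}.$$
Thus **every reduced graph contains $\Gamma_0$ as a spanning subgraph**. The points are $1,3,5,7$, the pairs are $0,2,4,6,c,c'$, and the partitions are $a,b,v$.

### 5.5. Completing the classification

**Claim.** *If $G\in\mathcal T$ contains $\Gamma_0$ as a spanning subgraph, then $G\cong\Gamma_0$ or $G\cong\Gamma_1$.*

For each partition $t$, the graph $(\Gamma_0)_t$ is an 8-cycle alternating between points and pairs. The vertices of $G_t$ lie on this cycle, and $h_3(G_t)\ne0$ by (4). By Lemma 5, $G_t$ contains all eight vertices and is an octagon on this cycle. In particular, no additional edge of $G$ is incident with a partition.

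Any two points lie at distance two on one of the three cycles, and so do any two intersecting pairs. A point and a pair lie at odd distance on one of the cycles. So an additional edge can only join two complementary pairs. Two such edges would be two diagonals of the same parity in the octagon of the third partition. Hence there is at most one additional edge, which proves the claim.

By Proposition 8, all copies of $\Gamma_0$ belong to $\mathcal T$, so a copy of $\Gamma_1$ is not reduced. By §5.4 and the claim, every reduced graph is a copy of $\Gamma_0$. Consequently every member of $\mathcal T$ has at least 21 edges, and those with exactly 21 edges are reduced and are copies of $\Gamma_0$.

Now suppose a member of $\mathcal T$ differs in one edge from a copy of $\Gamma_0$ or $\Gamma_1$. Either it has at most 21 edges, or it contains $\Gamma_0$ as a spanning subgraph. In both cases it is again a copy of $\Gamma_0$ or $\Gamma_1$. Every equivalence class contains a reduced graph, so $\mathcal T$ consists of such copies. This proves Theorem 1. ∎

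## 6. Betti numbers of edge ideals

*Proof of Corollary 2.* For a prime $p$ and a vertex set $W\subseteq G$, let $t_d(W)$ be the number of cyclic summands in the $p$-primary torsion of $\widetilde H_d(\operatorname{Ind}(W);\mathbb Z)$. It is zero for $d\le0$. Betti numbers depend only on the characteristic. Hochster's formula [9] and the universal coefficient theorem give
$$\beta^{\mathbb F_p}_{i,i+r}(G)-\beta^{\mathbb Q}_{i,i+r}(G)=\sum_{|W|=i+r}\bigl(t_{r-1}(W)+t_{r-2}(W)\bigr).$$

(a) By Theorem 1, $t_{r-1}(W)\ne0$ requires $r\ge2$ and $i\ge r+7$. Likewise, $t_{r-2}(W)\ne0$ requires $r\ge3$ and $i\ge r+5$. Conversely, adding a vertex adjacent to all others does not change $\widetilde H_d$ for $d\ge1$. So torsion in degree $d$ occurs on every number of vertices from $2d+9$ on, and all the stated positions occur.

(b) For $i=8$, only the terms $t_1(W)$ with $|W|=11$ can be nonzero. Apply Theorem A.

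(c) Let $p$ be odd and suppose $t_d(W)\ne0$. Theorem 1 gives $|W|\ge2d+10$. For $d=1$, [8, Proposition 3.2] gives $|W|\ge13$. So $|W|\ge d+12$ in all cases. A term contributing to $\beta_i$ has $|W|\le d+i+2$, whence $i\ge10$. The 13-vertex complex of [8] with $H_1=\mathbb Z/3$ has $\beta_{10}^{\mathbb F_3}>\beta_{10}^{\mathbb Q}$. ∎

Theorem 1 and the suspensions of that example show that the least number of vertices of a flag complex with odd torsion in degree $d$ is $2d+10$ or $2d+11$. We leave open which value holds for $d\ge2$.

## References

1. M. Adamaszek, *Small flag complexes with torsion*, Canad. Math. Bull. 57 (2014); arXiv:1208.3892.
2. R. Aharoni and N. Linial, *Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas*, J. Combin. Theory Ser. A 43 (1986).
3. J. A. Barmak, *Star clusters in independence complexes of graphs*, Adv. Math. 241 (2013); arXiv:1007.0418.
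4. B. Basak, D. Ghosh and R. K. Gupta, *A complete classification of discrete $d$-pseudomanifolds with at most $2d+7$ vertices*, arXiv:2606.29753.
5. T. Bıyıkoğlu and Y. Civan, *Castelnuovo–Mumford regularity of graphs*, arXiv:1503.06018.
6. P. Csorba, *Subdivision yields Alexander duality on independence complexes*, Electron. J. Combin. 16(2) (2009).
7. A. Engström, *Independence complexes of claw-free graphs*, European J. Combin. 29 (2008).
8. J. F. Espinoza, M. E. Frías-Armenta, R. G. Hernández-Amador and H. A. Hernández-Hernández, *Graph reductions and the topology of flag complexes*, arXiv:2611.37649.
9. M. Hochster, *Cohen–Macaulay rings, combinatorics, and simplicial complexes*, in Ring Theory II, Dekker, 1977.
10. O. Javadekar, *Field independence of the first seven Betti numbers of flag complexes*, arXiv:2609.28376.
11. M. Katzman, *Characteristic-independence of Betti numbers of graph ideals*, J. Combin. Theory Ser. A 113 (2006); arXiv:math/0408016.
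12. D. N. Kozlov, *Complexes of directed trees*, J. Combin. Theory Ser. A 88 (1999).
13. J. H. Przytycki and M. Silvero, *Homotopy type of circle graphs complexes motivated by extreme Khovanov homology*, arXiv:1608.03002.
14. N. Terai and T. Hibi, *Some results on Betti numbers of Stanley–Reisner rings*, Discrete Math. 157 (1996).
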